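\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=3.3cm,right=3.3cm,bottom=3cm,top=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cl}{Cl}
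\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\title[Torsion classes of strong coniveau zero]{Log terminal Fano varieties with arbitrary\\ torsion of strong coniveau zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every finite abelian group embeds in the third cohomology group of a resolution of a log terminal Fano variety of Picard rank 1, in such a way that no non-zero element has strong coniveau 1. The dimension needed depends only on the exponent of the group, and for a prime exponent $p$ every dimension $d\ge p+2$ occurs. In particular, the quotient of the two coniveau filtrations is unbounded on unirational fourfolds. We also prove that the two filtrations agree on $H^3$ of the smooth Fano fourfold of Ottem and Rennemo.
\end{abstract}

\maketitle

\section{Introduction}

The group $H^3(X,\ZZ)$ of a smooth complex projective variety carries two stable birational invariants. One is its torsion subgroup \cite{AM}. The other, due to Benoist and Ottem \cite{BO}, is the quotient
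\begin{equation}\label{quotient}
N^1H^3(X,\ZZ)/\wt N^1H^3(X,\ZZ).
\end{equation}
Here $N^1H^3$ is the group of classes vanishing on the complement of a divisor. The group $\wt N^1H^3$ of classes of \emph{strong coniveau 1} is generated by the Gysin images of $H^1(S,\ZZ)$ for morphisms $S\to X$, with $S$ smooth and projective of dimension $\dim X-1$. If $X$ is rationally connected, then $N^1H^3=H^3$ \cite{BS}. If moreover $\dim X\le 3$, then \eqref{quotient} vanishes, by work of Voisin \cite{Voisin} and Tian \cite{Tian}.

Ottem and Rennemo \cite[Theorems 1.1 and 1.2]{OR} found smooth Fano varieties of Picard rank 1 with $H^3=\ZZ/2$ in each even dimension $d\ge4$, and proved that $\wt N^1H^3=0$ for these when $d\ge 6$. Our main result extends this to all finite abelian groups, to odd dimensions and to the smallest possible dimension, allowing log terminal singularities.

\begin{theorem}\label{main1}
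For each $n\ge2$ there is an integer $d(n)$, with
\[
d(p)=p+2\quad\text{for every prime }p,
\]
such that the following holds. Let $A$ be a finite abelian group killed by $n$ and let $d\ge d(n)$. Then there is a unirational, $\QQ$-factorial, log terminal Fano variety $Y$ of dimension $d$ and Picard rank $1$, such that for every resolution $X\to Y$ there is an embedding
\[
A\subset H^3(X,\ZZ)=N^1H^3(X,\ZZ)\qquad\text{with}\qquad A\cap \wt N^1H^3(X,\ZZ)=0 .
\]
\end{theorem}

The bound does not depend on the number of generators of $A$. Thus \eqref{quotient} contains $(\ZZ/2)^k$ on suitable unirational fourfolds, and $(\ZZ/3)^k$ on suitable unirational fivefolds, for every $k$. Either statement answers \cite[Question 2]{OR}. The value $d(2)=4$ is optimal by Tian's theorem. For odd $p$, the value $p+2$ is the first dimension in which complex cobordism can obstruct strong coniveau 1 for a class of order $p$ (Remark \ref{sharp}).

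The statement would be false with ``smooth'', or even ``canonical'', in place of ``log terminal''. Such Fano varieties are bounded in each dimension \cite{Birkar}, and hence so is the torsion in $H^3$ of their resolutions. This leaves open whether \emph{smooth} Fano varieties of large dimension can have odd torsion in $H^3$, and whether those of Picard rank 1 and odd dimension can have any torsion there. We do not settle these questions.

Our second result decides the case left open in \cite[Remark 5.6]{OR}.

\begin{theorem}\label{main2}
Let $X$ be the smooth Fano fourfold $X_{5,9}$ of \cite{OR}. Then
\[
\wt N^1H^3(X,\ZZ)=H^3(X,\ZZ)=\ZZ/2 .
\]
So for the Ottem--Rennemo variety of dimension $d$, the group \eqref{quotient} is non-zero if and only if $d\ge 6$.
\end{theorem}

The varieties in Theorem \ref{main1} are birational to Brauer--Severi fibrations given by one cyclic norm equation. The base carries a pencil whose members are not simply connected, and the fibration degenerates over $k+1$ of these members. As in \cite{AM,CTO}, the disconnected discriminant produces torsion classes. We represent these classes with support over a small disc in the base of the pencil, where their Steenrod operations can be computed. The obstruction to strong coniveau is that of \cite{BO}; see also \cite{Yagita,Kameko}. Norm equations have recently been used by Ershov \cite{Ershov} to obtain large unramified cohomology groups of higher degree in a fixed dimension.

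Section \ref{sec:norm} constructs the fibrations and their Fano models. Section \ref{sec:coh} contains the cohomology computations, which reduce Theorem \ref{main1} to finding a suitable pencil. The pencils are constructed in Section \ref{sec:pencils}, and Theorem \ref{main2} is proved in Section \ref{sec:OR}.

\subsection{Notation}
All varieties are complex, and we identify $\mu_n$ with $\ZZ/n$ using $e^{2\pi i/n}$. We write $\beta\colon H^i(-,\ZZ/n)\to H^{i+1}(-,\ZZ)$ for the Bockstein map. Reductions modulo $n$ are left implicit. A log terminal Fano variety is a projective variety with log terminal singularities and ample anticanonical divisor. Resolutions are projective.

\section{Norm fibrations and their Fano models}\label{sec:norm}

\subsection{Line bundles of trivial norm}
Let $C=\ZZ/n$ act on $\CC^n$ by cyclic permutations. Put
\[
\widehat G=(\CC^*)^n\rtimes C,\qquad T=\{t_1\cdots t_n=1\}\subset(\CC^*)^n,\qquad G=T\rtimes C .
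\]
A $\widehat G$-torsor on $B$ is a $C$-torsor $\pi\colon\wt B\to B$ together with a line bundle $M$ on $\wt B$. The vector bundle associated with $\CC^n$ is $\pi_*M$. A $G$-torsor is such a pair together with a trivialisation of the norm $\Nm(M)$, and we denote it simply by $M$. Multiplying the trivialisation by a constant does not change the isomorphism class. A reduction to $C\subset G$ is a section of $M$ of norm $1$. The scalars in $T$ give a subgroup
\[
\Lambda=\mu_n\times C\subset G .
\]

\begin{lemma}\label{torsor}
Let $\pi\colon\wt B\to B$ be a $C$-torsor over a smooth variety and let $g\in\CC(B)^*$. Suppose that for each prime divisor $E\subset B$, the integer $\ord_Eg$ is divisible by the degree over $E$ of a component of $\pi^{-1}(E)$. Then there is a $G$-torsor $M$ with a rational section of norm $g$. Over any open set on which $\divi(g)$ is divisible by $n$, it is induced by the $\Lambda$-torsor given by $\pi$ and, up to sign, the Kummer class of $g$.
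\end{lemma}

\begin{proof}
By hypothesis, each term $mE$ of $\divi(g)$ is the norm of a divisor on $\wt B$ supported over $E$. When $n\mid m$ we take this divisor to be $\frac mn\pi^*E$. Let $M$ be the line bundle of the sum of these divisors, with its canonical rational section $s$, and trivialise $\Nm(M)$ by $\Nm(s)\mapsto g$. Where $n$ divides $\divi(g)$, the bundle $M$ is the pullback of the $n$-torsion line bundle $\OO(\frac1n\divi(g))$, which gives the last claim.
\end{proof}

\subsection{The fibrations}\label{sec:fibrations}
We need a $G$-equivariant compactification of the product map $\Aff^n\to\Aff^1$. We use Artin's degeneration of $\PP^{n-1}$ \cite{Artin}, written as a quiver moduli space \cite{King}. Let $(h_j)\in(\CC^*)^n$ act on $\Aff^{2n}$, with coordinates $\xi_j,\eta_j$ for $j\in\ZZ/n$, by
\[
\xi_j\mapsto h_jh_{j-1}^{-1}\xi_j,\qquad \eta_j\mapsto h_j\eta_j ,
\]
and let $Z$ be the GIT quotient for the character $\prod h_j$. A point is semistable if and only if, for every $j$, one of the monomials $\eta_j,\ \xi_j\eta_{j-1},\ \xi_j\xi_{j-1}\eta_{j-2},\dots$ is non-zero. The action on such points is free, and the ring of invariants is generated by $\nu=\prod\xi_j$. So $Z$ is a smooth toric variety of dimension $n$, with a projective morphism
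\[
\nu\colon Z\to\Aff^1 .
\]
It is smooth with fibre $\PP^{n-1}$ away from $0$, and $\nu^{-1}(0)$ is the reduced normal crossing divisor $\sum_j\{\xi_j=0\}$.

The group $G$ acts on $Z$ and on its polarisation, preserving $\nu$: the torus $T$ scales the $\xi_j$, and $C$ shifts the indices. The open set where all $\eta_j\neq0$ is the representation $\CC^n$ of $G$. Its origin is the only point of $Z$ where all the $\xi_j$ vanish.

\begin{definition}\label{defX}
A \emph{pencil with $G$-torsor} is a smooth projective morphism $t\colon B\to U$ with connected fibres, where $U\subset\Aff^1$ is a dense open set, together with a $G$-torsor $M$ on $B$.

Given such a pencil and $k\ge1$, choose a closed disc $\Delta\subset U$ and distinct points $a_0,\dots,a_k$ in its interior, and put $P(t)=\prod_i(t-a_i)$. Let $X_U$ be the hypersurface
\[
\nu=P(t)
\]
in the $Z$-bundle over $B$ associated with $M$. We let $X_k$ be a smooth projective variety containing $X_U$ as a dense open set.
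\end{definition}

This makes sense because $X_U$ is connected, quasi-projective and smooth. For smoothness, note that $d\nu\ne0$ along $Z$ where $P(t)\neq0$, and $dP(t)\neq0$ along $B$ where $P(t)=0$. The map $X_U\to U$ is proper, and $\dim X_k=\dim B+n-1$.

Write $\pi\colon\wt X_U\to X_U$ for the pullback of $\wt B\to B$. Over $\wt B$ the structure group is $T$, so the equation $\xi_1=0$ defines a divisor on $\wt X_U$. Let $E_i$ be its part over $a_i$. The description of $Z$ gives the following facts.
\begin{enumerate}[(F1)]
\item The norm of $E_i$ is the fibre of $X_U$ over $a_i$.
\item The origin of $\CC^n\subset Z$ embeds the fibre $F_i=t^{-1}(a_i)\subset B$ in $X_U$. The $n$ translates of $E_i$ meet transversally, and their intersection is $\wt F_i=\pi^{-1}(F_i)$.
\item Near $\wt F_i$, the coordinate $\xi_1$ is a section of $M$. Hence $\OO(E_i)|_{\wt F_i}\cong M|_{\wt F_i}$.
\end{enumerate}
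Finally, if $M$ has a rational section of norm $g$, then $X_k$ is birational to
\begin{equation}\label{normeq}
\bigl\{\xi_1\cdots\xi_n=P(t)/g\bigr\}\big/C\ \subset\ (\wt B\times\Aff^n)/C .
\end{equation}

\subsection{Fano models}

\begin{proposition}\label{fano}
Let $V$ be a faithful representation of a finite group $\Pi$, and let $\Pi$ act on $\Aff^n$ through a surjection $\Pi\to C$. Let $\Phi\in\CC(V)^\Pi$ be a non-zero function such that every component of $\divi(\Phi)$ on $V$ is $\Pi$-invariant. Then
\[
\{\xi_1\cdots\xi_n=\Phi\}/\Pi\ \subset\ (V\times\Aff^n)/\Pi
\]
is birational to a unirational, $\QQ$-factorial, log terminal Fano variety of Picard rank~$1$.
\end{proposition}

\begin{proof}
The denominator of $\Phi$ is semi-invariant, so some power of it is invariant. Rescaling all the $\xi_j$ by this power, we may assume that $\Phi$ is a polynomial. Homogenise it with an invariant variable $z_0$ to a form $\Psi(z)$ of degree $nm>\deg\Phi$. Put
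\[
R=\CC[z,\xi]/(\xi_1\cdots\xi_n-\Psi),\qquad \deg z_i=1,\quad\deg\xi_j=m,
\]
and let $\wt Y=\Proj R$ and $Y=\wt Y/\Pi$. The chart $z_0=1$ shows that $Y$ has the required birational type. Solving for $\xi_1$ shows that $\wt Y$ is rational.

A one-parameter group of diagonal matrices degenerates $\Spec R$ to a hypersurface $\xi_1\cdots\xi_n=z^a$, where $z^a$ is a monomial of $\Psi$. At a singular point of this hypersurface, $z^a$ and two of the $\xi_j$ vanish. So it is a normal toric variety, and has rational singularities. By \cite{Elkik}, $\Spec R$ has rational singularities near its vertex, and hence everywhere. Being Gorenstein, it is canonical. The group $\CC^*$ acts freely outside $\{z=0\}$, which has codimension at least 2. Thus $\wt Y$ is log terminal by \cite[Proposition 5.20]{KM}, and $-K_{\wt Y}=\OO(\dim V+1)$ is ample.

As $z_0$ divides $\Psi$, the set $\{\Psi\neq0\}\subset\wt Y$ is an open subset of $V\times(\CC^*)^{n-1}$. So $\Cl(\wt Y)$ is generated by the prime divisors $D_{j,h}=\{\xi_j=h=0\}$, where $h$ is an irreducible factor of $\Psi$. Each $h$ is semi-invariant and $\Pi$ permutes the $\xi_j$ transitively. The average of $D_{j,h}$ over $\Pi$ is therefore $\frac1n\sum_jD_{j,h}=\frac1n\divi(h)$. It follows that
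\[
\Cl(Y)_\QQ=\Cl(\wt Y)_\QQ^\Pi=\QQ\cdot\OO(1),
\]
so $Y$ is $\QQ$-factorial of Picard rank 1. Write $K_{\wt Y}$ as the pullback of $K_Y+D$, with $D\ge0$ the branch $\QQ$-divisor. Then $(Y,D)$ is klt \cite[Proposition 5.20]{KM} and $-(K_Y+D)$ is ample. Since $D$ is $\QQ$-Cartier and nef, $Y$ is a log terminal Fano variety.
\end{proof}

\section{Cohomology computations}\label{sec:coh}

\subsection{The obstruction}
Say that a class in $H^3(S,\ZZ)$ \emph{lifts} if it is in the image of the complex cobordism group $MU^3(S)$. For a prime $p$, let
\[
Q=\beta P^1\colon H^3(-,\ZZ)\to H^{2p+2}(-,\ZZ),
\]
where $P^1$ is the Steenrod power modulo $p$, and $P^1=\mathrm{Sq}^2$ if $p=2$. The next lemma is essentially contained in \cite{BO}.

\begin{lemma}\label{obstruction}
\begin{enumerate}[(i)]
\item On a smooth projective variety, every class in $\wt N^1H^3$ lifts.
\item If $\alpha$ lifts, then $Q(\alpha)=0$.
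\item For smooth projective varieties, the existence of an embedding $A\subset H^3(X,\ZZ)$ of a given finite group, no non-zero element of which lifts, is a stable birational invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
A class in $H^1(S,\ZZ)$ is pulled back from the circle, so it comes from $MU^1(S)$. Morphisms of smooth projective varieties have compatible Gysin maps in cobordism and in cohomology. This gives (i). Part (ii) holds because $Q$ is a stable operation of odd degree and the spectrum $MU$ has no odd integral cohomology.

If $b$ is a birational morphism, then $b^*$ is an isomorphism on the torsion of $H^3$ \cite{AM}, and $\alpha=b_*b^*\alpha$ lifts if and only if $b^*\alpha$ does. The same holds for the projection $X\times\PP^e\to X$, since it has a section. This gives (iii).
\end{proof}

\subsection{Cohomology of $BG$}
Let $\chi\in H^1(B\widehat G,\ZZ/n)$ be the class of the map to $C$, and put $u=\beta\chi$. Let $c\in H^{2n}(B\widehat G,\ZZ)$ be the Euler class of $\CC^n$. We use the same letters for the pullbacks of these classes. Let $\psi\in H^1(B\Lambda,\ZZ/n)$ be the class of the projection to $\mu_n$. The following computation is similar to Vistoli's for a subgroup of $\mathrm{PGL}_p$ \cite{Vistoli}.

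\begin{proposition}\label{BG}
\begin{enumerate}[(i)]
\item There is a unique class $x\in H^2(BG,\ZZ/n)$ such that $x|_{BC}=0$ and such that $\alpha=\beta x$ restricts to $\beta(\chi\psi)$ on $B\Lambda$.
\item The automorphism of $G$ which inverts $T$ and fixes $C$ sends $x$ to $-x$.
\item If $n=p$ is prime, then $Q(\alpha)=-uc$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Serre spectral sequence of $B\widehat G\to BC$ has $E_2=H^*(C,\ZZ[z_1,\dots,z_n])$, with $\deg z_j=2$. The coefficients are permutation modules, so $E_2$ lies in even degrees by Shapiro's lemma. The sequence therefore degenerates. Thus $H^*(B\widehat G,\ZZ)$ is even, and its quotient by torsion is $\ZZ[z]^C$.

The map $BG\to B\widehat G$ is a circle bundle. Its Euler class $e=c_1(\Nm M)$ is the transfer of $z_1$, so $ue=0$. We have $H^2(B\widehat G,\ZZ)=\ZZ e\oplus(\ZZ/n)u$. By the Gysin sequence, $H^2(BG,\ZZ)=(\ZZ/n)u$, and integration along the fibre maps $H^3(BG,\ZZ)$ isomorphically to $(\ZZ/n)u$.

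The restriction of this circle bundle to $B(\CC^*\times C)$, with $\CC^*$ the scalars, is $B\Lambda$. As $u$ still has order $n$ there, $H^3(BG,\ZZ)$ injects into $H^3(B\Lambda,\ZZ)=(\ZZ/n)\,\beta(\chi\psi)$, and so the two groups are isomorphic. This determines $\alpha$. A class $x$ with $\beta x=\alpha$ exists and is unique up to multiples of $u$. Since $u$ generates $H^2(BC,\ZZ/n)$, we get (i). The automorphism in (ii) replaces $\psi$ by $-\psi$, so (ii) follows from uniqueness.

Now let $n=p$. The monomials $(z_1\cdots z_p)^j$ are fixed by $C$ and the others are permuted freely. So the torsion of $H^*(B\widehat G,\ZZ)$ is spanned by the classes $u^ic^j$ with $i\ge1$. The even cohomology of $BG$ is $H^*(B\widehat G,\ZZ)/(e)$, and $\ZZ[z]^C/(z_1+\dots+z_p)$ is torsion free. Hence the torsion class $Q(\alpha)$ is a linear combination of $u^{p+1}$ and $uc$.

On $B\Lambda$, put $v=\beta\psi$. Then $\alpha$ reduces to $u\psi-\chi v$, and we get
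\[
Q(\alpha)=\beta(u^p\psi-\chi v^p)=u^pv-uv^p,\qquad c=\prod_{j\in\ZZ/p}(v+ju)=v^p-u^{p-1}v .
\]
So $Q(\alpha)=-uc$ on $B\Lambda$. As $u^{p+1}$ and $uc$ are linearly independent there, (iii) follows.
\end{proof}

We write $x(M)$ and $\alpha(M)$ for the resulting characteristic classes of a $G$-torsor.

\subsection{Cohomology of $X_k$}
We keep the notation of Section \ref{sec:fibrations}, and let $\iota_i\colon F_i\to X_k$ be the embeddings in (F2).

\begin{proposition}\label{classes}
There are classes $x_1,\dots,x_k\in H^2(X_k,\ZZ/n)$ such that
\begin{equation}\label{restr}
\iota_0^*x_j=-x(M),\qquad \iota_i^*x_j=\delta_{ij}\,x(M)\quad(1\le i\le k).
\end{equation}
If $n=p$ is prime, the classes $\alpha_j=\beta x_j$ satisfy
\begin{equation}\label{Qformula}
Q(\alpha_j)=\iota_{0*}u-\iota_{j*}u .
\end{equation}
\end{proposition}

\begin{proof}
Let $L_j=\OO(E_j-E_0)$, a line bundle on $\wt X_U$ with canonical rational section $s_j$. By (F1), we can make $L_j$ into a $G$-torsor by declaring that
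\[
\Nm(s_j)=\varphi_j,\qquad \varphi_j=\frac{t-a_j}{t-a_0}.
\]
Let $X_\Delta\subset X_U$ be the preimage of $\Delta$. It is a compact manifold with boundary. The function $\varphi_j$ has a logarithm on $\partial\Delta$, and the section $s_j\exp(-\frac1n\log\varphi_j)$ reduces the structure group to $C$ over $\partial X_\Delta$. We obtain a classifying map of pairs, and hence maps
\begin{equation}\label{extend}
H^*(BG,BC)\to H^*(X_\Delta,\partial X_\Delta)\to H^*(X_k),
\end{equation}
the second being extension by zero. Both commute with $\beta$ and $Q$.

Since $C\subset G$ has a retraction, $H^*(BG,BC)$ is the kernel of the restriction $H^*(BG)\to H^*(BC)$. It contains $x$, $\alpha$ and $c$, and Proposition \ref{BG}(iii) holds in it. Here $c$ becomes the Euler class relative to the $C$-invariant vector $(1,\dots,1)$. We define $x_j$ to be the image of $x$ under \eqref{extend}.

By (F3), the restriction of $L_j$ to $\wt F_i$ is $M$ if $i=j$, is $M^{-1}$ if $i=0$, and is trivial otherwise. As $F_i$ is projective and connected, a trivialisation of the norm is unique up to a constant. Together with Proposition \ref{BG}(i) and (ii), this gives \eqref{restr}.

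It remains to find the image of $c$ in $H^{2n}(X_\Delta,\partial X_\Delta;\ZZ)$. The logarithm gives a homotopy between our boundary section and $s_j$ through nowhere vanishing sections. So we want the Euler class of $\pi_*L_j$ relative to $s_j$.

Choose a $C^\infty$ function $\rho$ on $\pi^{-1}(X_\Delta)$ which equals $1$ near the boundary, and is locally a positive function times $|f|^2$, with $f$ an equation of $E_0$. Then $\rho s_j$ is a $C^\infty$ section of $L_j$ with zero set $E_j\cup E_0$. By (F2), the corresponding section of $\pi_*L_j$ vanishes exactly on $F_j\cup F_0$. Up to non-vanishing factors, its components are $(\xi_1,\dots,\xi_n)$ near $F_j$ and $(\bar\xi_1,\dots,\bar\xi_n)$ near $F_0$. The Euler class is therefore $[F_j]+(-1)^n[F_0]$. Multiplying by $-u$, and using that $2u=0$ when $p=2$, we get \eqref{Qformula}.
\end{proof}

\begin{corollary}\label{criterion}
Assume that one of the following holds for the fibres $F$ of $B\to U$.
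\begin{enumerate}[(a)]
\item The integer $n=p$ is a prime not dividing $k+1$, the fibres are surfaces, and
\[
\ell=\int_Fu\cup x(M)\neq0\quad\text{in }\ZZ/p .
\]
\item The class $r\,\alpha(M)\in H^3(F,\ZZ)$ lifts only when $n\mid r$.
\end{enumerate}
Then $\alpha_1,\dots,\alpha_k$ generate a subgroup $(\ZZ/n)^k\subset H^3(X_k,\ZZ)$, no non-zero element of which lifts.
\end{corollary}

Both conditions, and the number $\ell$, are independent of the fibre, since $B\to U$ is topologically locally trivial.

\begin{proof}
We have $n\alpha_j=0$. Suppose that $\sum r_j\alpha_j$ lifts; this includes the case where it is zero. We must show that $n$ divides each $r_j$. In case (b), restrict to $F_j$ and use \eqref{restr}. In case (a), Proposition \ref{classes} gives
\[
\int_{X_k}Q(\alpha_i)\cup x_j=-\ell\,(1+\delta_{ij}).
\]
This matrix has determinant $(-\ell)^k(k+1)\neq0$, while $\sum r_iQ(\alpha_i)=0$ by Lemma \ref{obstruction}(ii).
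\end{proof}

\section{The pencils}\label{sec:pencils}

\subsection{The case of a prime}
Let $n=p$. Condition (a) asks for a surface with a topologically non-trivial Brauer class that is split by a cyclic \'etale cover. For Enriques surfaces this phenomenon was studied by Beauville \cite{Beauville}. We need such surfaces to move in a pencil on a unirational threefold. We first find one surface with the right topology, and then carry its invariant over to a pencil.

\begin{lemma}\label{seed}
There is a smooth projective surface $D$ with classes $\chi,\psi\in H^1(D,\ZZ/p)$ such that $\int_D\beta\chi\cup\chi\cup\psi\neq0$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the smooth projective curve $y^p=z^{2p}-1$, with the automorphism $\sigma\colon y\mapsto e^{2\pi i/p}y$. Let $D$ be the quotient of $\Theta\times\CC/(\ZZ+i\ZZ)$ by the automorphism which acts by $\sigma$ on $\Theta$ and by translation by $1/p$ on the second factor. Then $D$ is diffeomorphic to $N\times S^1$, where $N$ is a mapping torus of $\sigma^{\pm1}$.

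The group $H_1(\Theta,\ZZ)$ is a non-zero torsion free module over $\ZZ[e^{2\pi i/p}]$. Its coinvariants, which form the torsion of $H_1(N,\ZZ)$, are thus a non-zero group of exponent $p$. The same is true of the torsion of $H^2(N,\ZZ)$. So there is a class $a\in H^1(N,\ZZ/p)$ with $\beta a\neq0$ modulo $p$. By Poincar\'e duality, there is a class $\psi\in H^1(N,\ZZ/p)$ with $\beta a\cup\psi\neq0$. Take $\chi=a+b$, where $b$ generates $H^1(S^1,\ZZ/p)$.
\end{proof}

\begin{proposition}\label{primepencil}
There is a pencil with $G$-torsor $B\to U$, whose fibres are surfaces with $\ell\neq0$, such that $\wt B$ is $C$-equivariantly birational to $\Aff^3$ with $C$ acting by scalars.
\end{proposition}

\begin{proof}
Let $B_0=(\PP^1)^3/C$, where $C=\mu_p$ acts diagonally. Let $\Sigma\subset B_0$ be the image of the eight fixed points. Outside $\Sigma$ the quotient map is a $C$-torsor, with class $\chi$.

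\smallskip
\emph{Step 1: Placing $D$ in a threefold.}
Let $\wt D\to D$ be the cover given by the class $\chi$ of Lemma \ref{seed}, and $\tau$ the corresponding $p$-torsion line bundle. Choose a line bundle $L$ such that $L$ and $L\otimes\tau$ are very ample, and general sections $b_i$ of $L$ and $b_i'$ of $L\otimes\tau$, for $i=1,2,3$. The functions $b'_i/b_i$ define an equivariant rational map $\wt D\dashrightarrow(\PP^1)^3$. It is birational onto its image, because the first two functions give a generically finite map and the third separates the points of a general fibre. No three of the six sections have a common zero, so the closure of the image contains no fixed point. Thus $D$ maps birationally to a closed surface $D'\subset B_0$ disjoint from $\Sigma$, and the two classes called $\chi$ correspond.

Write $\psi$ as the Kummer class of a rational function on $D'$. By the Chinese remainder theorem, this function extends to a function $g\in\CC(B_0)$ which is a unit at the generic point of $D'$ and at the points of $\Sigma$. Let $B_1\to B_0$ be a log resolution of the union of $D'$ and the support of $\divi(g)$, isomorphic near $\Sigma$. We replace $D$ by the strict transform of $D'$. This does not affect Lemma \ref{seed}, which is birationally invariant.

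Let $R\subset B_1$ be the union of the components of $\divi(g)$ whose multiplicity is prime to $p$. Since $\divi(g|_D)$ is divisible by $p$ and the crossings are normal, $R$ is disjoint from $D$. On
\[
\Omega_0=B_1-(\Sigma\cup R)\supset D,
\]
the classes of $\chi$ and $g$ define a $\Lambda$-torsor as in Lemma \ref{torsor}. Let $y\in H^2(\Omega_0,\ZZ/p)$ be the class $x$ of the induced $G$-torsor. By Proposition \ref{BG}(i), $y|_D$ differs from $\pm\chi\psi$ by an integral class. Such a class pairs to zero with the torsion class $u$, so
\begin{equation}\label{onD}
\int_Du\cup y\neq0 .
\end{equation}

\smallskip
\emph{Step 2: The pencil.}
Let $H$ be a sufficiently ample divisor on $B_1$. Choose general members $H_1\in|H|$ and $H_2\in|D+pH-R|$, and let $t$ be a rational function with
\[
\divi(t)=(D+pH_1)-(R+H_2).
\]
Let $S_a$ be the member of this pencil with $t=a$. The base locus avoids $\Sigma$, and $S_\infty=R+H_2$ is smooth at the generic point of each base curve. So a general $S_a$ is a connected Cartier divisor in $B_1-\Sigma$ with isolated singularities. It is therefore normal and irreducible. For all $a\neq\infty$, we have the equality of sets
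\[
S_a\cap R=\Gamma,\qquad\text{where }\Gamma=H_1\cap R .
\]

Resolve the indeterminacy of $t$, and let $B$ be the preimage of a small dense open set $U\subset\Aff^1$. Then $B$ maps to $B_1-\Sigma$, and $B\to U$ is smooth and projective, its fibres being resolutions of the surfaces $S_a$. Shrinking $U$, we may assume that every component $E$ of $\divi(g)$ on $B$ dominates $U$.

We check the hypothesis of Lemma \ref{torsor}. If $p\nmid\ord_Eg$, then $E$ maps into $R$, and so into $\Gamma$. Suppose that $E$ dominates a component of $\Gamma$. At the generic point of this component, let $h$ and $r$ be equations of $H_1$ and $R$. Up to units, $t=h^p/r$ and $g$ is a power of $r$. From $\ord_Et=0$ we get $p\mid\ord_Er$, a contradiction. So $E$ maps to a point, and the cover splits over $E$, as required. Let $M$ be the resulting $G$-torsor on $B$.

\smallskip
\emph{Step 3: The invariant $\ell$.}
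Choose an open neighbourhood $\Omega_1$ of $\Gamma$ in $B_1-\Sigma$ which deformation retracts to $\Gamma$. As $\Gamma$ is a curve, $H^2(\Omega_1,\ZZ)$ is torsion free. Hence $u$ comes from a class $\tilde u\in H^2(B_1-\Sigma,\Omega_1;\ZZ)$. Put $\Omega=\Omega_0\cup\Omega_1$. By excision,
\[
\tilde u\cup y\in H^4(\Omega_0,\Omega_0\cap\Omega_1;\ZZ/p)=H^4(\Omega,\Omega_1;\ZZ/p).
\]
Let $\omega$ be its image in $H^4(\Omega,\ZZ/p)$. Then $\omega|_D=u\cup y$.

The fibre $F$ over $a\in U$ maps into $\Omega$, since $S_a\cap R=\Gamma$. The class $x(M)$ is defined on all of $F$, and agrees with $y$ over $\Omega_0$. By naturality of excision, the pullback of $\omega$ to $F$ is $u\cup x(M)$. Thus $\ell=\langle\omega,[S_a]\rangle$.

The divisors $S_a$ with $a\neq\infty$ that avoid $\Sigma$ form a connected family of compact cycles in $\Omega$, and this family contains $S_0=D+pH_1$. They are all homologous in $\Omega$. Therefore
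\[
\ell=\langle\omega,[D]\rangle+p\,\langle\omega,[H_1]\rangle=\int_Du\cup y,
\]
which is non-zero by \eqref{onD}.
\end{proof}

\subsection{The case of a general exponent}
For arbitrary $n$ we verify condition (b). We use a group of the kind introduced by Saltman and Bogomolov \cite{Saltman,Bogomolov}.

\begin{lemma}\label{group}
There is a finite group $\Pi$ with surjections $\chi,\psi\colon\Pi\to\ZZ/n$, and an integer $e$, with the following properties.
\begin{enumerate}[(i)]
\item If $\gamma,\delta\in\Pi$ commute, then $\chi(\delta)\psi(\gamma)=\chi(\gamma)\psi(\delta)$.
\item The class $r\beta(\chi\psi)$ lifts on the $e$-skeleton $B\Pi^{(e)}$ only when $n\mid r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=(\ZZ/n)^4$, with basis $f_1,\dots,f_4$, and put $\theta=f_1\wedge f_2+f_3\wedge f_4$. Let $\Pi$ be the central extension of $L$ by $(\bigwedge^2L)/\theta$ with cocycle $\sum_{i<j}v_iv'_j\,f_i\wedge f_j$. Its commutator map is $v\wedge v'$. Let $\chi$ and $\psi$ be the first two coordinates on $L$.

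If lifts of $v$ and $v'$ commute, then $v\wedge v'=\lambda\theta$ for some $\lambda$. By the elementary divisor theorem, $v\wedge v'$ is a multiple of $f\wedge f'$, with $f,f'$ part of a basis. So $\lambda\theta\wedge f=0$. Wedging with $\theta$ is injective on $L$, so $\lambda=0$. This gives (i).

Lifts of the $f_i$ define a homomorphism from the fundamental group of a closed surface of genus 2 to $\Pi$. The class $\chi\psi$ evaluates to $\pm1$ on this surface, whereas classes from the finite group $H^2(\Pi,\ZZ)$ evaluate to $0$. Hence $\beta(\chi\psi)$ has order $n$.

By \cite[Theorem 2.1]{AS}, the inverse system of topological $K$-groups $K^1(B\Pi^{(e)})$ is pro-zero. Choose $e\geq4$ such that $K^1(B\Pi^{(e)})\to K^1(B\Pi^{(4)})$ vanishes. The Atiyah--Hirzebruch spectral sequence gives $K^1(B\Pi^{(4)})=H^3(\Pi,\ZZ)$. A class in this group that lifts on $B\Pi^{(e)}$ comes from $K^1(B\Pi^{(e)})$, by the orientation $MU\to K$, and so is zero. This gives (ii).
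\end{proof}

Let $W$ be a sum of $e$ regular representations of $\Pi$. The open set $W^\circ$ where the action is free has complement of codimension at least $e$, so it is $(e-1)$-connected. Let $w$ be a non-zero linear form on $W$ which transforms by $\psi$. Put $m=e+1$, and let $V=W\times\Aff^m$, where $\Pi$ acts on $\Aff^m$ by scalars through $\chi$.

\begin{proposition}\label{generalpencil}
There is a pencil with $G$-torsor $t\colon B\to U$ satisfying condition (b), such that $\wt B\to B$ is birational to $V/\ker\chi\to V/\Pi$. Moreover, $M$ has a rational section of norm $w^n$, and for $a\in U$ the components of $\divi(t-a)$ on $V$ are $\Pi$-invariant.
\end{proposition}

\begin{proof}
The $C$-invariant forms of multidegree $(n,\dots,n)$ on $(\PP^1)^m$ have no common zero, and the action is free outside a finite set. Let $t$ be the ratio of two general such forms. Let $J\to U$ be the family of those members of this pencil which are smooth and on which $C$ acts freely. Choose a smooth projective $C$-equivariant compactification $\overline W$ of $W^\circ/\ker\chi$, and put
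\[
\wt B=\overline W\times J,\qquad B=\wt B/C,\qquad g=w^n .
\]
The claim on $\divi(t-a)$ holds because smooth ample divisors in $(\PP^1)^m$ are irreducible.

We check the hypothesis of Lemma \ref{torsor}. Given a prime divisor $E\subset B$, extend its valuation to $\CC(V)$. Let $\Pi_E$ be the decomposition group, and let $\gamma$ generate the inertia group, which is central in $\Pi_E$. Since $g=w^n$, we have $\ord_Eg\equiv\psi(\gamma)$ modulo $n$ for a suitable choice of $\gamma$. Since $\wt B\to B$ is \'etale, $\chi(\gamma)=0$. By Lemma \ref{group}(i), $\ord_Eg$ kills the cyclic group $\chi(\Pi_E)$. The order of this group is the degree over $E$ of a component of $\pi^{-1}(E)$, as required. We obtain a $G$-torsor $M$.

The fibre $F$ over $a$ contains the open set $(W^\circ\times J_a)/\Pi$. On this set, $\alpha(M)$ is the pullback of $\pm\beta(\chi\psi)\in H^3(\Pi,\ZZ)$. The skeleton $E\Pi^{(e)}$ is a free $\Pi$-complex of dimension $e$, so it maps equivariantly to $W^\circ$. It also maps equivariantly to a fixed point of $(\PP^1)^m$. The pair $((\PP^1)^m,J_a)$ is $e$-connected by the Lefschetz theorem, so the latter map can be deformed equivariantly into $J_a$. We get a map $B\Pi^{(e)}\to F$ which pulls $\alpha(M)$ back to $\pm\beta(\chi\psi)$. Now apply Lemma \ref{group}(ii).
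\end{proof}

\subsection{Proof of Theorem \ref{main1}}
Choose $k$ divisible by $n$ such that $A\subset(\ZZ/n)^k$. Take the pencil of Proposition \ref{primepencil} if $n$ is prime, and that of Proposition \ref{generalpencil} otherwise. Put $d(n)=\dim B+n-1$. This does not depend on $k$, and $d(p)=p+2$. By Corollary \ref{criterion}, the group $A$ embeds in $H^3(X_k,\ZZ)$ so that no non-zero element lifts.

By \eqref{normeq}, $X_k$ is birational to $\{\xi_1\cdots\xi_n=\Phi\}/\Pi$ with $\Phi=P(t)/g$, where in the prime case we take $\Pi=C$ and $V=\Aff^3$. In the composite case, the components of $\divi(\Phi)$ on $V$ are invariant by Proposition \ref{generalpencil}. In the prime case, a non-invariant component $\{h=0\}$ has a free orbit, whose sum is the divisor of $\Nm(h)$. We remove this orbit by rescaling the $\xi_j$ by the conjugates of a power of $h$.

So Proposition \ref{fano} applies in both cases, and it still applies after adding $d-d(n)$ trivial summands to $V$. It gives a Fano variety $Y$ as in the theorem, birational to $X_k\times\PP^{d-d(n)}$. The statement on resolutions of $Y$ follows from Lemma \ref{obstruction}(i) and (iii), and from \cite{BS} for the equality $N^1H^3=H^3$. \qed

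\begin{remark}\label{sharp}
If $X$ is smooth and projective of dimension at most $p+1$, then every class of order $p$ in $H^3(X,\ZZ)$ lifts. Indeed, after localising at $p$, the differentials in the Atiyah--Hirzebruch spectral sequence for $MU$ are torsion and have length at least $2p-1$, while $H^i(X,\ZZ)$ is torsion free for $i\ge2p+2$.
\end{remark}

\section{Proof of Theorem \ref{main2}}\label{sec:OR}

Let $X=X_{5,9}$. This is a general codimension 9 linear section of the double cover $W_{4,5}$ of the hypersurface of singular quadrics in $\PP^4$. We use two results about it.
\begin{itemize}
\item $X$ is a smooth Fano fourfold with $H^3(X,\ZZ)=\ZZ/2$ \cite[Theorem 4.1]{OR}.
\item There is a smooth projective surface $S$ with $\pi_1(S)=\ZZ/2$ and a fully faithful functor $D^b(S)\to D^b(X)$. This is due to Rennemo \cite{Rennemo}; see \cite[Proposition 4.3 and the proof of Lemma 4.4]{OR}.
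\end{itemize}
Topological $K$-theory is used in \cite[Remark 5.6]{OR} to show that the topological obstruction vanishes on $X$. We use it to produce an algebraic cycle.

\begin{lemma}\label{odd}
The only non-zero odd cohomology group of $X$ is $H^3(X,\ZZ)$.
\end{lemma}

\begin{proof}
As $X$ is simply connected, we need only show that $H^5(X,\ZZ)=H_3(X,\ZZ)$ vanishes. This group is finite. By the Lefschetz theorem used in \cite[Lemma 3.4]{OR}, it equals $H_3(W_{4,5}^{\rm sm},\ZZ)$, so it is isomorphic to the torsion of $H^4(W_{4,5}^{\rm sm},\ZZ)$. By \cite[Lemma 3.3]{OR}, $H^4(W_{4,5}^{\rm sm},\ZZ)=H^4(\mathrm{BGO}(4)^\circ,\ZZ)$.

We have $H^2(\mathrm{BGO}(4)^\circ,\ZZ)=\ZZ$ \cite[Proposition 3.1]{OR}, and $H^3(\mathrm{BSO}(4),\ZZ)$ is finite. So the Gysin sequence of $\mathrm{BSO}(4)\to\mathrm{BGO}(4)^\circ$ gives an exact sequence
\[
0\to\ZZ\to H^4(\mathrm{BGO}(4)^\circ,\ZZ)\to H^4(\mathrm{BSO}(4),\ZZ)=\ZZ^2 ,
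\]
and the middle group is torsion free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\alpha$ be the generator of $H^3(X,\ZZ)$. The functor $D^b(S)\to D^b(X)$ is given by a kernel $\mathcal E\in D^b(S\times X)$, and composing $\mathcal E$ with the adjoint kernel gives the structure sheaf of the diagonal \cite{Orlov}. Hence $\mathcal E$ induces an injection
\[
K^1(S)\to K^1(X)
\]
of topological $K$-groups. By the Atiyah--Hirzebruch spectral sequence, we have $K^1(S)=H^3(S,\ZZ)=H_1(S,\ZZ)=\ZZ/2$.

Let $\Gamma\subset S$ be a smooth ample curve and put $\mathcal F=\mathcal E|_{\Gamma\times X}$. The map $H_1(\Gamma,\ZZ)\to H_1(S,\ZZ)$ is surjective, and hence so is the Gysin map $K^1(\Gamma)\to K^1(S)$. By the projection formula, $\mathcal F$ induces a non-zero map $K^1(\Gamma)\to K^1(X)$. This means that the K\"unneth component of $[\mathcal F]$ in $K^1(\Gamma)\otimes K^1(X)$ is non-zero. So there is a loop $\lambda\colon S^1\to\Gamma$ such that
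\[
[\mathcal F]|_{S^1\times X}=\mathrm{pr}_X^*\kappa_0+\kappa_1,\qquad \kappa_0\in K^0(X),\quad 0\neq\kappa_1\in K^1(X)\subset K^0(S^1\times X).
\]

Since $H^1(X,\ZZ)=0$, we have $c_1(\kappa_1)=0$, and $\kappa_1$ is represented by a map $X\to SU$. The slant product $c_2(\kappa_1)/[S^1]$ is the pullback of a generator of $H^3(SU,\ZZ)$. If it were zero, then the map would be null-homotopic, because the remaining obstructions lie in $H^5(X,\ZZ)$ and $H^7(X,\ZZ)$, which vanish by Lemma \ref{odd}. Thus $c_2(\kappa_1)/[S^1]=\alpha$. If $\gamma\in H^1(\Gamma,\ZZ)$ is Poincar\'e dual to $\lambda$, the Whitney formula now gives
\[
\alpha=\mathrm{pr}_{X*}\bigl(c_2(\mathcal F)\cup\mathrm{pr}_\Gamma^*\gamma\bigr).
\]

The class $c_2(\mathcal F)$ is algebraic, say $c_2(\mathcal F)=\sum m_i[T_i]$ for threefolds $T_i\subset\Gamma\times X$. Let $f_i\colon\wt T_i\to X$ and $g_i\colon\wt T_i\to\Gamma$ be the projections from a resolution of $T_i$. Then
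\[
\alpha=\sum_i m_i\,f_{i*}(g_i^*\gamma)\in\wt N^1H^3(X,\ZZ).
\]
The last assertion of the theorem follows from this and \cite[Theorem 1.2]{OR}.
\end{proof}

\subsection{Open questions}
The results above leave two questions about smooth Fano varieties.

\begin{question}
Is every finite abelian group the torsion subgroup of $H^3(X,\ZZ)$ for some smooth Fano variety $X$? Is there even one such $X$ with a class of order $3$ or $4$?
\end{question}

\begin{question}
Is \eqref{quotient} zero for all smooth Fano varieties of dimension 4 and 5?
\end{question}

\end{document}
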